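\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[english]{babel}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mK}{\mathbb{K}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\Ko}{\mathrm{Ko}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
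\newcommand{\Res}{\mathrm{Res}}
\newcommand{\oa}{\bar{0}}

\begin{document}

\title[Jordan superpairs and inner ideals]{On simple Jordan superpairs and simple Lie superalgebras with an abelian inner ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study simple Lie superalgebras of arbitrary dimension with a finite $\mZ$-grading, over a field of characteristic zero. We prove that, unless the Jordan superpair formed by the two extreme components satisfies a polynomial identity, such an algebra is obtained from the skew elements of an associative superalgebra with superinvolution. In particular, every simple Jordan superpair is Hermitian or satisfies a polynomial identity. The method is based on an abelian inner ideal rather than on the grading. As an application, we show that a simple Lie algebra with a non-zero ad-nilpotent element either has a finite grading, and so appears in Zelmanov's classification, or has a central extension inside an associative algebra in which a lift of a given abelian inner ideal squares to zero.
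\end{abstract}

\maketitle

\section{Introduction}

The constructions of Tits, Kantor and Koecher (TKK) turn simple Jordan superalgebras and superpairs into simple $3$-graded Lie superalgebras, see \cite{BC} for a comparison of the various versions. Their main use has been classification. In characteristic zero this was carried out for finite dimensional Jordan superalgebras and superpairs in \cite{Kac77, Kr}, and for linearly compact Jordan superalgebras in \cite{CK}.

For ordinary algebras no finiteness condition is needed. Zelmanov classified the simple Jordan algebras and pairs of arbitrary dimension in \cite{Z83, Z85}, and the simple Lie algebras with a non-trivial finite $\mZ$-grading in \cite{Z84}. In characteristic zero such a Lie algebra comes from a simple associative algebra, with or without involution, or from a symmetric bilinear form, or it is finite dimensional over its centroid. The proofs depend on non-degeneracy, and they do not pass to superalgebras, since the Grassmann envelope of a simple superalgebra is degenerate. Recently Shestakov and Zelmanov \cite{SZ} proved that the simple \emph{unital} Jordan superalgebras outside a certain proper subvariety belong to the known families. For superpairs with a covering grid of idempotents, see \cite{GN}.

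We treat all finite gradings, with no assumption on units or idempotents. The ground field $\mK$ is any field of characteristic zero. For an associative superalgebra $R$ with superinvolution~$*$, we write $K$ for the Lie superalgebra of skew elements. We call a Jordan superpair \emph{PI} if it satisfies an identity which fails for square matrices of some size.

\begin{theorem}\label{ThmA}
Let $\fg=\bigoplus_{i=-d}^{d}\fg_i$, with $d>0$, be a simple $\mZ$-graded Lie superalgebra. If the Jordan superpair $(\fg_d,\fg_{-d})$ is not PI, there is a $*$-simple associative superalgebra $R$, with a finite $\mZ$-grading preserved by $*$, such that
\[
\fg\;\cong\;[K,K]/Z([K,K])
\]
as graded Lie superalgebras.
\end{theorem}

The case $d=1$ gives the following description of simple Jordan superpairs.

\begin{theorem}\label{ThmB}
A simple Jordan superpair is PI, or it is isomorphic to $(K_1,K_{-1})$ for a $*$-simple associative superalgebra $R=R_{-1}\oplus R_0\oplus R_1$ with grading preserved by $*$.
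\end{theorem}

The central step does not use the grading, only the fact that $B=\fg_d$ is an abelian inner ideal. A Lie algebra with a non-zero ad-nilpotent element always has a non-zero abelian inner ideal, but there is no reason for it to have a finite grading. We call $B$ \emph{special} if a central extension of $\fg$ embeds in an associative algebra in such a way that a lift of $B$ has zero multiplication. As far as we know, the next result is the first to extend the speciality part of \cite{Z84} to all simple Lie algebras with an ad-nilpotent element.

\begin{theorem}\label{ThmC}
Let $\fg$ be a simple Lie algebra and $B$ a non-zero abelian inner ideal. Then $B$ is special, or $\fg$ admits a non-trivial finite $\mZ$-grading and hence appears in the list of \cite{Z84}.
\end{theorem}

Two ideas behind the proofs are classical. One is that sufficiently many connected idempotents force an associative coordinatisation, as in the theorems of Jacobson and Martindale \cite{Ma}. The other is Zelmanov's replacement of idempotents by the values of suitable polynomials \cite{Z83}. We combine them as follows. Two inner ideals give rise to a commutative ring which acts on multilinear maps. After localising at a prime of this ring, one can argue as if a Peirce decomposition were available. Any $n$ variables interact with only a bounded number of the Peirce indices, and each remaining index provides a local model for the natural module. We then glue these local models.

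We point out two things which we do not prove. We do not classify the simple PI superpairs, which include those coming from superforms and from Lie superalgebras of Cartan type. We also do not know whether, in the ungraded case of Theorem~\ref{ThmC}, the algebra must be all of $[K,K]$ modulo its centre, see Remark~\ref{RemOpen}.

Section~\ref{SecPrel} fixes terminology. The localisation and gluing are carried out in Section~\ref{SecWeights}, and they are applied to the speciality of inner ideals in Section~\ref{SecSpecial}. Section~\ref{SecGraded} contains the proofs of Theorems~\ref{ThmA} and~\ref{ThmB}, and Section~\ref{SecNil} that of Theorem~\ref{ThmC}.

\section{Jordan superpairs and inner ideals}\label{SecPrel}

No space is assumed to be finite dimensional. Subspaces and ideals of superalgebras are $\mZ_2$-graded, and signs which come from the Koszul rule are left implicit. The adjoint action of $u\in U(\fg)$ on $a\in\fg$ is written $u\cdot a$, so $a\cdot b\cdot c=[a,[b,c]]$. In a superalgebra with superinvolution we put $\sk(a)=a-a^*$. Such an algebra is \emph{$*$-simple} if its product is non-zero and it has no non-zero proper $*$-stable ideal.

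Let $\Lambda$ be the Grassmann algebra on countably many generators and $\Lambda^+$ its augmentation ideal. For a superspace $W$ we set $G(W)=(W\otimes\Lambda^+)_{\oa}$. The multilinear identities of a superalgebra or superpair $W$ correspond to those of $G(W)$.

\subsection{Jordan superpairs}
We use the definitions of \cite[Sections~2.2 and~4.2]{BC}. Thus the Koecher algebra of a Jordan superpair $V=(V^+,V^-)$ is $\Ko(V)=V^+\oplus\Inn(V)\oplus V^-$, and $\{a,b,c\}=[[a,b],c]$. For even $a$ we write $Q_ab=\frac12\{a,b,a\}$. Square matrices form a Jordan pair $(M_m(\mK),M_m(\mK))$ with $\{a,b,c\}=abc+cba$.

\begin{definition}
A Jordan superpair $V$ is \textbf{PI} if $G(V)$ satisfies a Jordan pair identity which fails in $(M_m(\mK),M_m(\mK))$ for some $m$.
\end{definition}

\subsection{Inner ideals}
A subspace $B$ of a Lie superalgebra $\fg$ is an \textbf{abelian inner ideal} if $[B,B]=0$ and $[B,[B,\fg]]\subset B$. In that case
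\begin{equation}\label{eqCube}
B\cdot B\cdot B\cdot\fg=0 .
\end{equation}
Put $\Ker B=\{a\in\fg\mid B\cdot B\cdot a=0\}$. The products $[[a,b],c]$ make $V_B=(B,\fg/\Ker B)$ into a Jordan superpair. This is proved for Lie algebras in \cite{FGGN}, and follows in general by taking Grassmann envelopes.

\begin{example}\label{ExGraded}{\rm
If $\fg=\bigoplus_{i=-d}^d\fg_i$ with $d>0$, then $B=\fg_d$ is an abelian inner ideal. There is a surjection $(\fg_d,\fg_{-d})\to V_B$ which is the identity on $\fg_d$. Suppose that $\fg$ is simple and $B\neq0$. The PBW theorem then shows that $B$ is an irreducible $\fg_0$-module, and that $\fg$ is spanned by the elements $a_1\cdot\ldots\cdot a_i\cdot b$ with $a_j\in\fg$, $b\in B$ and $i\le 2d$.}
\end{example}

\begin{example}{\rm
An element $x$ of a Lie algebra is a \emph{Jordan element} if $\ad_x^3=0$. Then $\mK x+\ad_x^2(\fg)$ is an abelian inner ideal. By Kostrikin's descent lemma, a Lie algebra with a non-zero ad-nilpotent element has a non-zero Jordan element. See \cite{FL} for both facts.}
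\end{example}

\begin{definition}
An abelian inner ideal $B\subset\fg$ is \textbf{special} if there are an associative superalgebra $A$, a Lie subsuperalgebra $\fl\subset A$, a surjective morphism $\fl\to\fg$ with central kernel, and a subspace $\hat B\subset\fl$ which maps onto $B$ and satisfies $\hat B\hat B=0$ in $A$.
\end{definition}

\section{Weights and chains}\label{SecWeights}

In this section we fix a \textbf{frame}. By this we mean an arbitrary Lie superalgebra $\fg$, two abelian inner ideals $B$ and $B'$, and even elements $x\in B$ and $z\in B'$. The outcome is Proposition~\ref{PropGlue}, which provides matrix coefficients for a would-be module on which $BB$ acts as zero.

\subsection{Weights}
Let $\fn\subset\mathfrak{sl}_2\otimes\mK[T]$ be spanned by $\fe=e\otimes\mK[T]$, by $f\otimes T\mK[T]$ and by the elements $h_i=h\otimes T^i$ with $i\ge1$. This is the positive part of the affine algebra $A_1^{(1)}$. It is therefore presented by the generators $e\otimes 1$, $f\otimes T$ and the two Serre relations, see \cite[Theorem~9.11]{KacBook}. By \eqref{eqCube}, there is a morphism $\fn\to\fg$ which sends the generators to $x$ and $z$. We use the same names for elements of $\fn$ and their images. We have $\fe\subset B$ and $h_i\in[B,B']$, so the polynomial algebra
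\[
C=\mK[h_1,h_2,\ldots]\subset U(\fn)
\]
preserves $B$ and $B'$.

A \textbf{weight} is a $\mK$-algebra morphism $\gamma\colon C\to\Omega$, with $\Omega$ an algebraically closed field. Weights are added by adding their values on the $h_i$. For $s\in\Omega$ define $\epsilon_s$ by $\epsilon_s(h_i)=s^i$. If $\gamma=\sum_{s\neq0}n_s\epsilon_s$ is a finite integral combination, the coefficients are unique, and the elements $s\neq0$ with $n_s\ne0$ are the \textbf{labels} of $\gamma$. We say that $\gamma$ \textbf{occurs} in a $C$-module if it vanishes on the annihilator of that module.

\begin{lemma}\label{LemWeights}
Let $M$ be an $\fn$-module on which $\fe^3$ and $z^3$ act as zero.
\begin{enumerate}
\item On the invariants $M^{\fe}$, the algebra $C$ acts through the surjection $C\to\mK[s,t]^{S_2}$ given by $h_i\mapsto s^i+t^i$.
\item On $M/\fe M$, it acts through the surjection given by $h_i\mapsto -s^i-t^i$.
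\item A weight which occurs in $M$ is an integral combination of at most three weights $\epsilon_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P(Y)=\exp(-\sum_i h_iY^i/i)=\sum_m p_mY^m$. The $p_m$ with $m\geq1$ freely generate $C$, and $\sum n_s\epsilon_s$ sends $P(Y)$ to $\prod(1-sY)^{n_s}$. Garland's identity, see \cite{Ga} or \cite[Lemma~1.3]{CP}, states that
\[
\frac{x^m z^m}{m!\,m!}\equiv(-1)^mp_m \mod U(\fn)\fe .
\]
Hence $p_m$ annihilates $M^{\fe}$ for $m\ge3$, which is (1). The antipode sends $P(Y)$ to $P(Y)^{-1}$ and $U(\fn)\fe$ to $\fe U(\fn)$, so applying it gives (2).

A weight which occurs in $M$ occurs in a layer of $M\supset\fe M\supset\fe^2M\supset0$. The outer layers are covered by (1) and (2). The middle layer is a quotient of $\fe\otimes M/\fe M$. It is thus annihilated by the kernel $\mathfrak q$ of the morphism $C\to\mK[s,t,t']$ which sends $P(Y)$ to $p/q$, where
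\[
p=(1-sY)^2\qquad\text{and}\qquad q=(1-tY)(1-t'Y).
\]
Suppose that $\gamma$ vanishes on $\mathfrak q$. Choose a valuation ring $O$ of $\mK(s,t,t')$ which dominates the localisation of $C/\mathfrak q$ at the kernel of $\gamma$. Multiply $p$ and $q$ by a common scalar, so that $q\in O[Y]$ has non-zero reduction $\bar q$. Then $p=Pq\in O[Y]$, and the reduction of $P$ is $\bar p/\bar q$. The polynomial $\bar p$ has at most one root, since its discriminant vanishes, and $\bar q$ has at most two. So $\gamma(P)$ is a rational function with at most three zeros and poles, which proves (3).
\end{proof}

The lemma applies to $M=\fg$. In particular, the weights which occur in $B$ have the form $\epsilon_s+\epsilon_t$. By the symmetry between $x$ and $z$, those which occur in $B'$ have the form $-\epsilon_s-\epsilon_t$.

\subsection{Localisation}\label{SubLoc}
Consider finitely many variables $\xi$, each of which ranges over a $C$-stable subspace of $\fg$, its \emph{domain}. Let $\cH$ be the space of multilinear maps in these variables with values in $\fg$. It is a module over $S=\bigotimes_\xi C$, where each factor acts on the corresponding argument.

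A \textbf{point} is a morphism $\gamma\colon S\to\Omega$, that is, a family of weights $\gamma_\xi$. A map \emph{vanishes at $\gamma$} if it is annihilated by some $c\in S$ with $\gamma(c)\ne0$. Equivalently, it is zero in the localisation of $\cH$ at the prime $\ker\gamma$. We will often use the following standard fact.
\begin{equation}\label{eqNull}
\text{A map which vanishes at all points with $\gamma(\Delta)\neq0$ is annihilated by a power of $\Delta\in S$.}
\end{equation}
If some $\gamma_\xi$ does not occur in the domain of $\xi$, then every map vanishes at $\gamma$. We ignore such points, so that \emph{each variable has at most three labels}.

All monomials will be multilinear. The weight $\gamma_\mu$ of a Lie monomial $\mu$ is the sum of the weights of its variables. As the $h_i$ act by derivations, applying $c\in C$ to the value of $\mu$ is the same as applying the iterated coproduct $c_\mu\in S$ to its arguments. Moreover $\gamma(c_\mu)=\gamma_\mu(c)$. Lemma~\ref{LemWeights} therefore gives two rules.
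\begin{enumerate}[({R}1)]
\item If $\gamma_\mu$ has more than three labels, then $\mu$ vanishes at $\gamma$.
\item If some label of $\gamma_\mu$ has positive coefficient, there is $c\in S$, acting only on the variables of $\mu$, such that $\gamma(c)\ne0$ and $c\mu$ takes values in $\fe\cdot\fg$.
\end{enumerate}

A \textbf{letter} is a Lie monomial in which at least one variable has its domain inside $B$.

\begin{lemma}\label{LemComm}
Let $y$ be a letter and $\mu$ a Lie monomial in other variables. Assume that $\gamma_\mu$ has a label with positive coefficient and a label with negative coefficient, neither of which is a label of a variable in $y$. Then $[y,\mu]$ vanishes at $\gamma$.
\end{lemma}

\begin{proof}
First let $y$ be a variable, and take $c$ as in (R2). By \eqref{eqCube}, the map $[y,c\mu]$ takes values in $\fg^{\fe}$. The weight $\gamma_y+\gamma_\mu$ has a negative coefficient, so by Lemma~\ref{LemWeights}(1) it does not occur in $\fg^{\fe}$. Hence $[y,c\mu]$, and thus $[y,\mu]$, vanishes at $\gamma$.

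Otherwise we can write $y=\pm[y',y'']$ with $y'$ a letter. By induction, both $[y',\mu]$ and $[y',[y'',\mu]]$ vanish at $\gamma$, and we conclude by the Jacobi identity.
\end{proof}

\subsection{Chains}
Let $v_0,v_1,v_2,\ldots$ be variables, where $v_i$ has domain $B_{\oa}$ for even $i$ and $B'_{\oa}$ for odd $i$. For $k\le l$ we define the \textbf{chain}
\[
v_{[k,l]}=v_l\cdot v_{l-1}\cdot\ldots\cdot v_k .
\]
The weight of $v_i$ is $(-1)^i(\epsilon_{s_i}+\epsilon_{t_i})$. Every symmetric polynomial in $s_i,t_i$ is a polynomial in $h_1,h_2$, acting on $v_i$. With $\chi_i=(Y-s_i)(Y-t_i)$, we can thus define an element of $S$ by
\[
\Delta_{[k,l]}=\prod_{i}s_it_i(s_i-t_i)^2\;\prod_{j\ge i+2}\Res(\chi_i,\chi_j)\;\prod_{j=i+1}(s_i+t_i-s_j-t_j)^2 ,
\]
where all indices run from $k$ to $l$. It is homogeneous, and invariant under reversing the order of the indices. Where it does not vanish, each $v_i$ has two distinct labels, non-adjacent variables have no common label, and adjacent ones have at most one.

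\begin{lemma}\label{LemChain}
At a point where $\Delta_{[k,l]}$ is non-zero, the following hold for indices between $k$ and $l$.
\begin{enumerate}
\item $[v_i,v_j]=0$ if $|i-j|\ge2$.
\item $v_{[i,j]}=[v_{[m+1,j]},v_{[i,m]}]$ if $i\le m<j$.
\item In the weight of $v_{[i,j]}$, some label of $v_i$ has coefficient $(-1)^i$ and some label of $v_j$ has coefficient $(-1)^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i$ and $j$ have the same parity, (1) holds because $B$ and $B'$ are abelian. Otherwise it follows from (R1). Part (2) follows from (1) by induction on $j$. For (3), an end variable shares at most one of its two labels with the rest of the chain.
\end{proof}

\subsection{Gluing}\label{SubGlue}
Fix $n\ge1$ and an odd integer $r>40n$, and put $\Delta=\Delta_{[1,r]}$. An \textbf{expression} is a tensor $y\otimes u$, where $y$ is a letter and $u$ is a possibly empty associative product of letters. We require that it be multilinear in at most $n$ variables, each with domain $\fg$ or $B$, and different from $v_1,\ldots,v_r$. For even $j$ with $2\le j\le r-3$, set
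\[
\phi_j(y\otimes u)=y\cdot v_{[j+1,r]}\cdot u\cdot v_{[1,j]} .
\]
At a point with $\gamma(\Delta)\neq0$, we call $j$ \textbf{good} if no label of $v_{j-1},v_j,v_{j+1},v_{j+2}$ is a label of a variable in the expression. Those variables have at most $3n$ labels in total, and each label spoils at most three values of $j$. So at most $9n$ of the $(r-3)/2>18n$ indices are not good.

\begin{proposition}\label{PropGlue}
There are $N\ge0$ and multilinear maps $\Psi(y\otimes u)\in\cH$, one for each expression, with the following properties.
\begin{enumerate}
\item At each point with $\gamma(\Delta)\ne0$, we have $\Psi(y\otimes u)=\Delta^N\phi_j(y\otimes u)$ for all good $j$.
\item $\Psi$ is compatible with renaming variables, and with the linear relations between expressions which hold in the tensor square of the free associative superalgebra.
\item Let $\xi$ be a variable in the expression, and $\ell$ a Lie monomial in new variables whose values lie in the domain of $\xi$. Assume that $\ell$ is a letter if that domain is $B$, and that at most $n$ variables remain after substituting $\ell$ for $\xi$. Then $\Psi$ commutes with this substitution.
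\item $\Psi(y\otimes u'bb'u'')=0$ if $b$ and $b'$ are variables with domain $B$.
\end{enumerate}
\end{proposition}

We first compare the local models $\phi_j$.

\begin{lemma}\label{LemLocal}
Consider a point with $\gamma(\Delta)\neq0$, and good indices $j<j'$. At this point, $\phi_j(y\otimes u)=\phi_{j'}(y\otimes u)$. Moreover, $\phi_j(y\otimes u'bb'u'')$ vanishes there if $b,b'$ have domain $B$.
\end{lemma}

\begin{proof}
Put $\alpha=v_{[1,j]}$, $\beta=v_{[j+1,j']}$ and $\delta=v_{[j'+1,r]}$. By Lemma~\ref{LemChain}(2),
\[
\phi_j=y\cdot\delta\cdot\beta\cdot u\cdot\alpha-y\cdot\beta\cdot\delta\cdot u\cdot\alpha
\qquad\text{and}\qquad
\phi_{j'}=y\cdot\delta\cdot u\cdot\beta\cdot\alpha .
\]
In the weight of $\beta$, a label of $v_{j'}$ has coefficient $1$ and a label of $v_{j+1}$ has coefficient $-1$. By Lemma~\ref{LemComm}, $\beta$ commutes with $y$ and with all letters in $u$. So the first term of $\phi_j$ equals $\phi_{j'}$, and the second one is $-\beta\cdot y\cdot\delta\cdot u\cdot\alpha$. In the weight of $\delta\cdot u\cdot\alpha$, a label of $v_j$ has coefficient $1$ and a label of $v_{j'+1}$ has coefficient $-1$. Hence $y\cdot\delta\cdot u\cdot\alpha$ vanishes, again by Lemma~\ref{LemComm}.

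Finally, a label of $v_j$ has coefficient $1$ in the weight of $u''\cdot\alpha$. By (R2) and \eqref{eqCube}, the monomial $b\cdot b'\cdot u''\cdot\alpha$ vanishes at $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropGlue}]
Fix an expression, and view $\cH$ as a quasi-coherent sheaf on $\mathrm{Spec}\,S$. For each set $X$ which contains all but at most $9n$ of the indices $j$, consider the open set on which $\Delta\neq0$ and all $\phi_j$ with $j\in X$ agree. By Lemma~\ref{LemLocal}, these open sets cover the locus $\Delta\ne0$. Any two such sets $X$ intersect, so the common values agree on overlaps. They glue to a unique element $\Phi(y\otimes u)\in\cH[\Delta^{-1}]$, which at each point equals $\phi_j$ for all good $j$.

Properties (2) and (4) hold for $\Phi$, since they can be checked at each point using one good index. The substitution in (3) is semilinear with respect to the coproduct of $C$, and it commutes with each $\phi_j$. A point for the new variables determines a point for the old ones, by giving $\xi$ the weight $\gamma_\ell$. At the new point, each of the two sides of (3) equals $\phi_j$ for all but at most $9n$ indices $j$. The two sides therefore agree.

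Up to renaming there are finitely many expressions, and (2)--(4) amount to finitely many equations. So $\Delta^N\Phi$ is represented by maps with all the required properties, for $N$ large enough.
\end{proof}

\section{The speciality of inner ideals}\label{SecSpecial}

Now let $\fg$ be a simple Lie superalgebra and $B$ a non-zero abelian inner ideal. We define a universal candidate for the algebra $A$, and show that its collapse forces an identity on $V_B$.

\subsection{The universal algebra}
Let $F$ be the free Lie superalgebra on the direct sum of a copy $\{\underline a\mid a\in\fg\}$ of $\fg$ and a copy $\{\hat b\mid b\in B\}$ of $B$. Let $\rho\colon F\to\fg$ be the obvious morphism, and $I\subset F$ the ideal generated by the elements $\hat b$. By simplicity, $\rho(I)=\fg$. Let $\cJ$ be the ideal of $U(I)$ generated by
\begin{equation}\label{eqRel}
[y,\ell-\underline{\rho(\ell)}],\qquad \hat b_1\hat b_2,\qquad \hat b_3-[\hat b_1,[\hat b_2,\underline a]]\quad\text{where } b_3=[b_1,[b_2,a]],
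\end{equation}
for $y\in I$, $\ell\in F$, $b_1,b_2\in B$ and $a\in\fg$. The elements of the first kind span $[I,\ker\rho]$.

We put $A=U(I)/\cJ$, and write $\fl$ and $\hat B$ for the images of $I$ and $\{\hat b\mid b\in B\}$. Then $\hat B$ is an abelian inner ideal of $\fl$ with $\hat B\hat B=0$. The algebra $A$ has a superinvolution which is $-1$ on $\fl$.

The Jordan pair polynomials $f_{r,N}$ in the following proposition are defined in Subsection~\ref{SubGeneric}. Their first argument is linear.

\begin{proposition}\label{PropDich}
At least one of the following holds.
\begin{enumerate}
\item The morphism $\rho$ induces a surjection $\fl\to\fg$ with central kernel. In particular $B$ is special.
\item For each homogeneous $b\in[B,[B,\fg]]$ there are $r$ and $N$ such that the linearisation of $f_{r,N}(\{b,w,b'\};\ldots)$ vanishes on $V_B$, with $b$ fixed and all other arguments arbitrary.
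\end{enumerate}
\end{proposition}

\subsection{The generic frame}\label{SubGeneric}
Put $\cI=G(B)\times G(\fg)$, and for a superspace $W$ write $\widetilde W=(W\otimes\Lambda)^{\cI}\supset W$. The two projections of $\cI$ define even elements $x\in\widetilde B$ and $a\in\widetilde\fg$. Each component of $a$ is ad-nilpotent, so $g=\exp(\ad_a)$ is an automorphism of $\widetilde\fg$. The \textbf{generic frame} of $(\fg,B)$ consists of
\[
\widetilde\fg,\qquad\widetilde B,\qquad g\widetilde B,\qquad x,\qquad z=gx.
\]
We take the product over $\cI$ so that the exponents in \eqref{eqNull} do not depend on the choice of $x$ and~$a$.

Let $r$ be odd. In any frame, $v_{[0,r+1]}=\{\ldots\{\{v_0,v_1,v_2\},v_3,v_4\},\ldots,v_{r+1}\}$. Furthermore $h_1=[x,z]$ and $h_2=[Q_xz,z]$. Consequently, $\Delta_{[0,r+1]}^Nv_{[0,r+1]}$ is a Jordan pair polynomial $\Theta(x,z,v_0,\ldots,v_{r+1})$ evaluated in $(B,B')$. It is homogeneous in $z$. We define
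\[
f_{r,N}(v_0;x,a,b_1,\ldots,b_{r+1})=\Theta(x,\,-Q_ax,\,v_0,\,-Q_ab_1,\,b_2,\,-Q_ab_3,\ldots,b_{r+1}).
\]
Here $a$ is a variable for $V^-$, while the other variables and the value lie in $V^+$.

\begin{lemma}\label{LemIdentity}
\begin{enumerate}
\item The polynomial $f_{r,N}$ does not vanish on matrices of size $r+3$, even for $x=1$.
\item Let $v_0\in G(B)$. If $\Delta_{[0,r+1]}^Nv_{[0,r+1]}=0$ for all $v_1,\ldots,v_{r+1}$ in the generic frame, then $f_{r,N}(v_0;\ldots)$ vanishes on $G(V_B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $x=1$ and $a=\mathrm{diag}(\alpha_0,\ldots,\alpha_{r+2})$, with the $\alpha_i^2$ distinct and non-zero. Take the matrix units $v_0=E_{01}$ and $b_i=E_{i,i+1}$. Then $v_i$ is an eigenvector for $h_1,h_2$ with labels $-\alpha_i^2$ and $-\alpha_{i+1}^2$. So $\Delta_{[0,r+1]}$ acts by a non-zero scalar, and we obtain a non-zero multiple of $E_{0,r+2}$.

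(2) Take $v_i=b_i$ for even $i$ and $v_i=gb_i$ for odd $i$, with $b_i\in G(B)$. Consider the component at $(x,\lambda a)\in\cI$, for $\lambda\in\mK$. We can evaluate $\Theta$ after reducing $z$ and the $v_i$ with $i$ odd modulo $\Ker B$. As $B$ and $[B,\fg]$ lie in $\Ker B$, we have
\[
\exp(\lambda\,\ad_a)b\equiv-\lambda^2Q_ab+\text{higher powers of }\lambda
\]
for $b\in G(B)$. We thus obtain a polynomial in $\lambda$ which vanishes identically, and whose coefficient in the lowest possible degree is $f_{r,N}(v_0;x,a,b_1,\ldots,b_{r+1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropDich}]
Let $I_0=I\cap\cJ$. Its image $\rho(I_0)$ is an ideal of $\fg$. If it is zero, then $\rho$ factors through $\fl$. The kernel of $\fl\to\fg$ is then central, because $[I,\ker\rho]\subset I_0$, so (1) holds.

Otherwise $F=I_0+\ker\rho$, and hence $[I,F]\subset I_0$. Fix $b\in[B,[B,\fg]]$. By the third relation in \eqref{eqRel}, we have $\hat b\in\cJ$. So $\hat b$ is a finite sum of terms $u'\omega u''$, with $\omega$ as in \eqref{eqRel} and $u',u''\in U(I)$. Let $n_0$ bound the degrees of these terms in the generators of $F$.

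We apply Proposition~\ref{PropGlue} to the generic frame, with $n=n_0+7$. Define $F$ and $I$ for $(\widetilde\fg,\widetilde B)$ in the same way; they contain those for $(\fg,B)$. By part (2) of that proposition, evaluating the variables turns $\Psi$ into a linear map on the elements of degree at most $n$ in $I\otimes U(I)$. Its values are multilinear maps in $v_1,\ldots,v_r$. By parts (3) and (4), it vanishes on $y\otimes u'\omega u''$, for $\omega$ as in \eqref{eqRel}, whenever all monomials involved have degree at most $n$.

Let $W$ be the $C$-submodule of $\widetilde B$ generated by $[[\widetilde B,\widetilde\fg],b]$. The algebra $\mK[s,t]^{S_2}$ is spanned by products of at most two power sums. So by Lemma~\ref{LemWeights}(1), $W$ is spanned by elements obtained from $b$ by applying at most three operators $\ad_{[b',w]}$, with $b'\in\widetilde B$ and $w\in\widetilde\fg$. Commuting $\hat b$ with at most three elements $[\hat b',\underline w]\in I$ gives a sum of terms $u'\omega u''$ of degree at most $n_0+6$. Using part (3) once more, we find
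\[
\Psi(\hat v_{r+1}\otimes\hat v_0)=0\qquad\text{for all } v_0\in W_{\oa}\text{ and } v_{r+1}\in\widetilde B_{\oa}.
\]

Now restrict the domain of $v_0$ to $W_{\oa}$, and consider a point where $\Delta_{[0,r+1]}\neq0$. The index $j=4$ is good there. By Lemma~\ref{LemChain}, we have at this point
\[
\phi_4(v_{r+1}\otimes v_0)=v_{r+1}\cdot v_{[5,r]}\cdot v_0\cdot v_{[1,4]}=-v_{[0,r+1]}.
\]
By Proposition~\ref{PropGlue}(1), the chain $v_{[0,r+1]}$ therefore vanishes at all these points. By \eqref{eqNull}, it is annihilated by a power of $\Delta_{[0,r+1]}$. Lemma~\ref{LemIdentity}(2) now gives (2).
\end{proof}

\section{Finite gradings}\label{SecGraded}

In this section we prove Theorems~\ref{ThmA} and~\ref{ThmB}. So $\fg=\bigoplus_{i=-d}^d\fg_i$ is simple, the superpair $V=(\fg_d,\fg_{-d})$ is not PI, and $B=\fg_d$. In particular $[B,[B,\fg]]\neq0$, so this space equals $B$ by Example~\ref{ExGraded}. Since $f_{r,N}$ takes values in $B$, Lemma~\ref{LemIdentity}(1) shows that no $f_{r,N}$ is an identity of $G(V_B)$.

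\subsection{The Lie superalgebra inside the associative algebra}

\begin{lemma}\label{LemCase1}
Alternative (1) of Proposition~\ref{PropDich} holds.
\end{lemma}

\begin{proof}
Otherwise some $b\neq0$ in $B$ satisfies the multilinear condition in alternative (2), for certain $r$ and $N$. Restrict the other arguments to $V$. As $\fg_0$ acts on $V$ by derivations, the elements $b$ which satisfy this condition form a $\fg_0$-submodule of $B$, hence all of $B$. So $f_{r,N}(\{b,w,b'\};\ldots)$ is an identity of $G(V)$. Every matrix is of the form $\{1,1,b'\}$, so this identity fails for matrices, a contradiction.
\end{proof}

Thus $\fl$ is a central extension of $\fg$. Its derived algebra $\fl'=[\fl,\fl]$ is perfect, and every ideal of $\fl$ or $\fl'$ is central or contains $\fl'$. Let $A'\subset A$ be the (non-unital) subalgebra generated by $\fl'$, and $K'$ its space of skew elements. The key to Theorem~\ref{ThmA} is the following equality.

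\begin{proposition}\label{PropKK}
We have $[K',K']=[K',\fl']=\fl'$.
\end{proposition}

We work in the generic frame of $(\fl,\hat B)$, which lies inside $\widetilde A$, and consider multilinear maps with values in $\widetilde A$. Both inner ideals of the frame have zero multiplication. Hence Lemma~\ref{LemWeights} applies to $M=\widetilde A$, and rules (R1) and (R2) hold for associative monomials, with $\widetilde A$ in place of $\fg$. We use the notation of Subsection~\ref{SubGlue}.

\begin{lemma}\label{LemAss}
At a point with $\gamma(\Delta)\ne0$, we have $v_{[k,l]}=(-1)^{l-k}\sk(v_k\cdots v_l)$ for $1\le k\le l\le r$. Furthermore, if $j$ is good,
\[
\phi_j(y\otimes u)=\pm[y,\sk(u\,v_1\cdots v_r)].
\]
\end{lemma}

\begin{proof}
As in Lemma~\ref{LemChain}(1), we have $v_kv_l=0$ for $|k-l|\geq2$. This gives the first claim, by induction on $l-k$.

Let $y'$ be a letter, and $\mu$ an associative monomial which satisfies the hypothesis of Lemma~\ref{LemComm} with respect to $y'$. We claim that $y'\mu=\mu y'=0$ at $\gamma$. If $y'$ is a variable, take $c$ as in (R2). Then $y'(c\mu)$ and $(c\mu)y'$ are sums of products which start and end with an element of the first inner ideal. They thus lie in $\widetilde A^{\fe}$, where their weight does not occur. For a general letter, expand it into associative monomials. In each of them, absorb into $\mu$ the factors between $\mu$ and a variable with domain in that inner ideal. This proves the claim.

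Put $p=v_1\cdots v_j$ and $q=v_{j+1}\cdots v_r$. We apply the claim to the products of $v_{j-1}$ and $v_j$, and of $v_{j+1}$ and $v_{j+2}$, in either order. For every letter $y'$ in the expression, this gives
\begin{equation}\label{eqKill}
py'=y'p^*=y'q=q^*y'=0 .
\end{equation}
It follows by induction on the length of $u$ that $u\cdot\sk(p)=\sk(up)$. We also have $pq^*=qp^*=0$ and $q^*up=p^*u^*q=0$. Therefore
\[
[\sk(q),\sk(up)]=\sk(qup)-\sk(upq).
\]
By \eqref{eqKill}, the letter $y$ annihilates $\sk(qup)$ on both sides, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropKK}]
For $m\ge0$, let $D_m$ be the space of all $\delta\in A$ such that $[\fl',\sk(u\delta)]\subset\fl'$ for all products $u$ of at most $m$ elements of $\fl'$. It is stable under the adjoint action of $\fl$.

By Example~\ref{ExGraded}, the space $\fl'$ is spanned by values of letters with at most $2d+2$ variables. Take $n=(m+1)(2d+2)$ and $r>40n$ odd. The maps $\phi_j$ take values in $\widetilde{\fl'}$. So by Lemma~\ref{LemAss}, the map $[y,\sk(u\,v_1\cdots v_r)]$, taken modulo $\widetilde{\fl'}$, vanishes at every point with $\gamma(\Delta)\ne0$. By \eqref{eqNull} there is $N$ with the following two properties. If $\delta$ is a value of the map $\Delta^N(v_1\cdots v_r)$, then
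\begin{itemize}
\item the coefficients of the components of $\delta$, with respect to a basis of $\Lambda$, lie in $D_m$;
\item $\sk(\delta)$ is the corresponding value of $\Delta^Nv_{[1,r]}$.
\end{itemize}
As $r$ is odd and $\Delta$ is invariant under reversal, $-\delta^*$ is also a value of $\Delta^N(v_1\cdots v_r)$. Hence the coefficients of all values of $\Delta^Nv_{[1,r]}$ lie in $D_m\cap\fl$.

Suppose that all these coefficients are central in $\fl$. Then $\Delta^Nv_{[1,r]}=0$ in the generic frame of $(\fg,B)$. Where $\Delta_{[0,r+1]}\neq0$, we have $v_{[0,r+1]}=-v_{r+1}\cdot v_0\cdot v_{[1,r]}$ by Lemma~\ref{LemChain}(1). So a power of $\Delta_{[0,r+1]}$ annihilates $v_{[0,r+1]}$. By Lemma~\ref{LemIdentity}(2), some $f_{r,N'}$ is an identity of $G(V_B)$, which we have excluded.

The ideal $D_m\cap\fl$ is thus not central, so it contains $\fl'$. As $m$ is arbitrary, $[\fl',K']\subset\fl'$. The identity
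\[
[c,y_1\cdots y_m]=\sum_i\,[y_{i+1}\cdots y_m\,c\,y_1\cdots y_{i-1},\,y_i]
\]
shows that $[A',A']=[A',\fl']$. Taking skew parts, we find $[K',K']\subset[K',\fl']\subset\fl'=[\fl',\fl']$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $M$ be a proper $*$-ideal of $A'$. Then $M\cap\fl'$ is central in $\fl'$, and it contains $[M\cap K',\fl']$ by Proposition~\ref{PropKK}. As $\fl'$ is perfect, $M\cap K'$ centralises $\fl'$. This last property passes to sums of $*$-ideals, so $A'$ has a unique maximal $*$-ideal. Let $R$ be the quotient. It is $*$-simple, and it is generated by $[K,K]$, which is the image of $\fl'$. So $[K,K]$ is a perfect central extension of $\fg$.

The grading of $\fg$ induces one on $A'$. The maximal $*$-ideal is stable under the corresponding action of $\mK^\times$, so $R$ is graded. It remains to show that this grading is finite.

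Let $\zeta\ne0$ be a homogeneous central element of $R$ with $\zeta^*=\pm\zeta$. By $*$-simplicity, multiplication by $\zeta$ is bijective. Multiplication by $\zeta^2$ then induces a bijection of $\fg$ which shifts degrees by $2\deg\zeta$. So the centre of $R$ lies in degree zero, and $[K,K]$ lies in degrees $-d,\ldots,d$. For $|i|>2d$, it follows that $K_i$ is central, hence zero. Now let $c$ be symmetric of degree $i$, with $|i|>3d$. For $y\in[K,K]$, the element $cy+yc$ is skew, hence zero. So $c$ anticommutes with $[K,K]$, and then also commutes with it, because $[K,K]$ is perfect. Thus $cR=Rc=0$, and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Let $V$ be a simple Jordan superpair which is not PI, and put $\fg=\Ko(V)$. A non-zero graded ideal of $\fg$ meets $V^+\oplus V^-$, since $\Inn(V)$ acts faithfully, and is therefore all of $\fg$. For an arbitrary non-zero ideal, the top degree components of its elements span a graded ideal. As the grading is finite, it follows that $\fg$ is simple.

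Take $R$ as in the previous proof and put $\mathfrak k=[K,K]$, so that $V\cong(\mathfrak k_1,\mathfrak k_{-1})$. Since $B=[B,[B,\fg]]$, we have $\hat B\subset\fl'$. Its image in $R$ is $\mathfrak k_1$, so $\mathfrak k_1\mathfrak k_1=0$. By the PBW theorem, $R_i=0$ for $i\geq2$ and $R_1=\mathfrak k_1+R_0\mathfrak k_1$. If the lowest non-zero component of $R$ had degree less than $-1$, it would generate a nilpotent $*$-ideal. So $R=R_{-1}\oplus R_0\oplus R_1$, and $*$-simplicity gives $R_0=R_1R_{-1}+R_{-1}R_1$. Hence $R_1=\mathfrak k_1+R_1R_{-1}\mathfrak k_1$.

For $p\in R_1$, $q\in R_{-1}$ and $c\in\mathfrak k_1$, we have $\sk(pqc)=[\sk(pq),c]\in\mathfrak k_1$. So $K_1=\mathfrak k_1$. We now know that $\mathfrak k_{-1}\mathfrak k_{-1}=0$, so the same argument gives $K_{-1}=\mathfrak k_{-1}$.
\end{proof}

\section{Lie algebras with an ad-nilpotent element}\label{SecNil}

In this section $\fg$ is a simple Lie algebra. To deduce Theorem~\ref{ThmC} from Proposition~\ref{PropDich}, we show that a polynomial identity produces a grading.

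\subsection{The Jordan algebra at a Jordan element}
Let $x\neq0$ be a Jordan element. The space $J_x=\fg/\ker\ad_x^2$ is a Jordan algebra for the product induced by $\frac12[[a,x],a']$, see \cite{FGG}. We write $\bar a$ for the class of $a$. The map $Q_x$ is injective on $J_x$. The triple product of $J_x$, normalised by $\{1,w,1\}=2w$, satisfies
\begin{equation}\label{eqLocal}
\{\bar a,\bar w,\bar a'\}=\overline{[[a,Q_xw],a']}\qquad\text{and}\qquad Q_x\{\bar a,\bar w,\bar a'\}=[[Q_xa,w],Q_xa'].
\end{equation}
A Jordan algebra is \emph{PI} if it satisfies an identity which fails in some special Jordan algebra. We need four known results.
\begin{enumerate}[({F}1)]
\item In characteristic zero, an element $y$ with $\ad_y^2=0$ generates a locally nilpotent ideal \cite{Gr}. So the simple algebra $\fg$ is non-degenerate, meaning that it has no such element $y\neq0$.
\item The Jordan algebra at a non-zero Jordan element of a prime non-degenerate Lie algebra is prime and non-degenerate \cite{GG}.
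\item A prime non-degenerate Jordan PI-algebra $J\neq0$ has non-zero centre $Z$. The algebra $Z^{-1}J$ is simple and unital. Over its centre, it is finite dimensional or the algebra of a non-degenerate symmetric bilinear form \cite{Z83}.
\item A non-zero Jordan element $y$ with $y\in\ad_y^2(\fg)$ belongs to an $\mathfrak{sl}_2$-triple, whose semisimple element defines a grading of $\fg$ with degrees in $\{-2,\ldots,2\}$, see \cite[Lemma~V.8.2]{Se} or \cite{FL}.
\end{enumerate}

\begin{proposition}\label{PropPI}
If $J_x$ is PI, then $\fg$ admits a non-trivial finite $\mZ$-grading.
\end{proposition}

\subsection{Central elements}
Put $J=J_x$, and assume that it is PI. By (F1)--(F3), we can fix a central element $\zeta\ne0$ of $J$. Write $\hat J=Z^{-1}J$ and let $\mF$ be its centre. For an indeterminate $s$, the algebra $\hat J((s))$ has centre $\mF((s))$, and it is again finite dimensional over its centre or the algebra of a bilinear form. In particular, invertibility in it is detected by a generic norm.

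\begin{lemma}\label{LemCentre}
There is $\lambda\in\mF((s))$ such that $\overline{u\cdot Q_x(\zeta^2)}=\lambda\,\overline{u\cdot Q_x\zeta}$ for all $u\in U(\fg)$.
\end{lemma}

\begin{proof}
For an $s$-linear automorphism $g$ of $\fg[[s]]$, define $T_g\colon J[[s]]\to J[[s]]$ by $T_gc=\overline{gQ_xc}$. By \eqref{eqLocal},
\begin{equation}\label{eqStruct}
\{T_gc,w,T_gc'\}=T_g\{c,T_{g^{-1}}w,c'\}.
\end{equation}
Let $\mathcal G$ be the group generated by the automorphisms $\exp(s\,\ad_a)$ with $a\in\fg$. Take $g_0=\exp(s\,\ad_{a_0})$ with $\bar a_0=\zeta$. Then $T_{g_0}\zeta\equiv-s^2\zeta^3$ modulo $s^3$, so $T_{g_0}\zeta$ is invertible in $\hat J((s))$.

Take $y_1,\ldots,y_m$ in the orbit $\mathcal Gx$, and for $t=(t_1,\ldots,t_m)\in\mK^m$ put
\[
g(t)=\exp(t_1\ad_{y_1})\cdots\exp(t_m\ad_{y_m})\,g_0\qquad\text{and}\qquad c_k(t)=T_{g(t)}(\zeta^{k+1}).
\]
The $y_i$ are Jordan elements, so each $c_k$ is a polynomial of degree at most $2$ in each $t_i$. The element $c_0(t)$ is invertible for $t=0$, and hence for $t$ in a Zariski dense subset of $\mK^m$.

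Fix such a value of $t$. As $\zeta$ is central, equation \eqref{eqStruct} gives
\begin{equation}\label{eqPar}
\{c_0,w,\{c_1,w',c_0\}\}=\{c_1,w,\{c_0,w',c_0\}\}\qquad\text{and}\qquad\{c_0,w,c_{k+1}\}=\{c_1,w,c_k\}
\end{equation}
for $w,w'\in J$. By linearity and continuity, these hold for all $w,w'\in\hat J((s))$. In the isotope with unit $c_0$, the first equation reads $2w(c_1w')=(c_1w)w'+c_1(ww')$. Interchanging $w$ and $w'$ shows that $w(c_1w')=(c_1w)w'=c_1(ww')$. So $c_1$ is central in the isotope, which means that $c_1=\lambda(t)c_0$ with $\lambda(t)\in\mF((s))$. The second equation in \eqref{eqPar}, with $w=c_0^{-1}$, then gives $c_k=\lambda(t)^kc_0$.

Apply an $\mF((s))$-linear functional which does not annihilate $c_0(0)$. We obtain polynomials $p_k(t)$ of bounded degree, with $p_0\neq0$ and $p_k=(p_1/p_0)^kp_0$ for all $k$. By unique factorisation $p_1/p_0$ is a polynomial, and by the bound on the degrees it is constant. So $c_1(t)=\lambda c_0(t)$ for all $t$, where $\lambda=\lambda(0)$ does not depend on the $y_i$. The coefficient of $t_1\cdots t_m$ shows that
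\begin{equation}\label{eqU}
\overline{u\,g_0\,Q_x(\zeta^2)}=\lambda\,\overline{u\,g_0\,Q_x\zeta}
\end{equation}
for $u=\ad_{y_1}\cdots\ad_{y_m}$. Therefore \eqref{eqU} holds for all $u$ in the closed unital $\mK((s))$-subalgebra $\mathcal U$ of $\End(\fg)((s))$ generated by the $\ad_y$ with $y\in\mathcal Gx$.

The closed $\mK((s))$-span of $\mathcal Gx$ in $\fg((s))$ is stable under $\exp(s\,\ad_a)$, and hence under its logarithm, for every $a\in\fg$. It thus contains the ideal generated by $x$, which is $\fg$. So $\mathcal U$ contains $\ad(\fg)$ and $g_0^{-1}$, and the lemma follows from \eqref{eqU}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropPI}]
The irreducible $U(\fg)$-module $\fg$ has the centroid $\Gamma$ as its commutant. Suppose that $Q_x\zeta$ and $Q_x(\zeta^2)$ are linearly independent over $\Gamma$. By the density theorem, some $u\in U(\fg)$ annihilates the first element and maps the second outside $\ker\ad_x^2$. This contradicts Lemma~\ref{LemCentre}.

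Hence $\zeta^2=\mu\zeta$ with $\mu\in\Gamma$, and $\mu\neq0$ since $\zeta$ is invertible in $\hat J$. So $J$ has a non-zero idempotent $\bar e=\mu^{-1}\zeta$. By \eqref{eqLocal}, the non-zero Jordan element $y=Q_xe$ satisfies $Q_ye=y$. Now (F4) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Assume that $B$ is not special, so that alternative (2) of Proposition~\ref{PropDich} holds. By (F1) there is a non-zero $x\in[B,[B,\fg]]$, and it is a Jordan element by \eqref{eqCube}. For certain $r$ and $N$ we thus have
\[
f_{r,N}(\{x,w,x\};\,x,\,a,\,Q_xw_1,\ldots,Q_xw_{r+1})=0\qquad\text{for all }a,w,w_i\in\fg .
\]
We use \eqref{eqLocal} and the Jordan pair identity $\{x,a,Q_xw\}=Q_x\{a,x,w\}$. They show that the left-hand side is the image under $Q_x$ of
\[
f_{r,N}(2\bar w;\,1,\,\bar a,\,\bar w_1,\ldots,\bar w_{r+1}),
\]
evaluated in the unital hull of $J_x$. So this Jordan polynomial is an identity of $J_x$. By Lemma~\ref{LemIdentity}(1) it fails for matrices. Hence $J_x$ is PI, and Proposition~\ref{PropPI} concludes the proof.
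\end{proof}

\begin{remark}\label{RemOpen}{\rm
Once alternative (1) of Proposition~\ref{PropDich} holds and $V_B$ is not PI, the proof of Proposition~\ref{PropKK} uses the grading at only one place. It needs a bound $m$ such that $\fg$ is spanned by the elements $a_1\cdot\ldots\cdot a_i\cdot b$ with $b\in B$ and $i\le m$. Whenever such a bound exists, we again obtain $\fg\cong[K,K]/Z([K,K])$ for a $*$-simple algebra $R$. We do not know whether such a bound exists for every abelian inner ideal of a simple Lie algebra.}
\end{remark}

\end{document}
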